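# Stability of chimera states in a globally coupled sine circle map lattice: the transverse exponent and infinitely many stability windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the hyperchaotic chimera of a two-group, globally coupled sine circle map lattice attracts nearby configurations. The analysis is rigorous, and applies at large but finite group size $N$, weak intergroup coupling $\epsilon$ and small nonlinearity $K$. Outside a set of initial conditions of relative volume $O(e^{-c/K})$, the width of the synchronised group changes exponentially at the rate

$$
\lambda_\perp=\frac{K\epsilon}{2}\Big[\sum_{p=1}^{L}\cos\big(4\pi(2^p-1)\Omega\big)+O(\ln L)\Big],\qquad L=\lfloor\log_2(1/\epsilon)\rfloor ,
$$

where $\Omega$ is the frequency of the maps. The law holds while this width is small, for times up to order $K^{-2}$, and the other group stays desynchronised throughout. As $\epsilon\to0$, the chimera attracts for half of the frequencies and repels for the other half. For almost every frequency, attracting and repelling windows of the coupling alternate infinitely often. If the sine map is replaced by a Möbius map which differs from it by $O(K^2)$, the attraction is permanent.

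> A chimera can be observed only if its synchronised part recovers from small disturbances. In the coupled sine circle map lattice, the synchronised group moves chaotically through regions which compress it and regions which stretch it, and the two effects almost cancel. We calculate the remainder. It is controlled by the orbit of the point at which the phases wrap around, and its sign depends very sensitively on the parameters. Near the limit of uncoupled groups, the region of stable chimeras therefore breaks up into infinitely many windows.

## I. INTRODUCTION

Chimera states, in which identical units divide into a synchronised and a desynchronised part, were found by Kuramoto and Battogtokh [1]. A model with two populations [2] has become a standard setting for their study. Nayak and Gupte [3] introduced a discrete time version made of sine circle maps.

Singha and Gupte [4] found chimeras in this lattice numerically at $\Omega=0.27$, for small $K$ and intragroup coupling $0.8<\epsilon_1<1$. They also reproduced the phase diagram with a cellular automaton [5]. By replacing the slope of the map with a constant $1-\alpha$, they obtained two positive Lyapunov exponents, close to $\ln2$ and $\ln2\epsilon_1$, and the value $\ln(1-\alpha)$ for all the others. It is these other exponents which decide whether the chimera is stable. The approximation cannot fix their sign, since the true slope $1-K\cos2\pi\theta$ lies on both sides of one.

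Rigorous results are available for other systems. Bick and Ashwin [6] constructed weak chimeras in weakly coupled populations of phase oscillators with designed coupling functions. Sélley and Tanzi [7] proved the stability of chimeras for certain coupled maps in the thermodynamic limit. For finite globally coupled lattices, Caby and Guiraud [8] expressed the transverse exponent of a cluster as a time average, which they evaluated numerically.

In this paper we calculate the transverse exponent for the finite lattice of Ref. [4], and prove that it governs the nonlinear evolution of most nearby initial conditions. There are two difficulties. The desynchronised group acts on the synchronised one through a discontinuous mean field which is itself chaotic. In addition, the configuration of the desynchronised group drifts, so that no fixed invariant measure describes the motion.

The form of the answer has a precedent in one dimension. Averages of piecewise expanding interval maps can respond irregularly to a change of parameter [9–11]. For unimodal maps, de Lima and Smania [12] wrote this response as a sum along the critical orbit with a doubly logarithmic error, and deduced a central limit theorem. Our calculation finds the same mechanism in a coupled system. We also use the Möbius description of identical oscillators [13,14], the Lasota–Yorke method with a bound on the number of branches meeting at a point [15], and the derivation of large deviation bounds from volume estimates [16].

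Section II describes the model. Section III states the main theorem and derives the phase diagram from it. In Sec. IV we analyse the two groups and calculate the average which determines the exponent. Section V transfers this average to the full lattice and completes the proof. Section VI contains our conclusions, and the Appendix proves a counting estimate.

## II. THE MODEL

The lattice has two groups, $\sigma=1,2$, of $N$ maps each, with phases in $[0,1)$. With $g(\theta)=\theta-\frac{K}{2\pi}\sin2\pi\theta$, the evolution equation of Ref. [4] reads

$$
\theta^\sigma_{n+1}(i)=g(\theta^\sigma_n(i))+h^\sigma_n \pmod 1,\qquad
h_n^\sigma=2\Omega+\sum_{\sigma'=1}^2\frac{\epsilon_{\sigma\sigma'}}{N}\sum_{j=1}^N g(\theta_n^{\sigma'}(j)).
\tag{1}
$$

Here $\epsilon_{12}=\epsilon_{21}=\epsilon$ and $\epsilon_{11}=\epsilon_{22}=\epsilon_1=1-\epsilon$. All maps of a group undergo the same circle diffeomorphism at each step.

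In vector form,

$$
\theta_{n+1}=B\,g(\theta_n)+2\Omega\mathbf 1-k_n,\qquad k_n\in\mathbb Z^{2N}.
\tag{2}
$$

We call $(k_0,\dots,k_{n-1})$ the *word* of the orbit. Only finitely many vectors $k_n$ occur. Let $E$ be the plane of vectors which are constant on each group. The symmetric matrix $B$ is the identity on $E^\perp$, and acts on $E$ as

$$
A=\begin{pmatrix}2-\epsilon&\epsilon\\ \epsilon&2-\epsilon\end{pmatrix},\qquad \Delta:=\det A=\det B=4(1-\epsilon).
$$

We measure the synchronisation of group one by its *width* $w_n$, the length of the shortest arc containing its phases. For group two we use the discrepancy

$$
D(\xi)=\sup_{\text{arcs }J}\Big|\tfrac1N\#\{j:\xi_j\in J\}-|J|\Big| .
$$

The usual order parameter of a group is at most $2\pi D$. A chimera thus has $w_n\approx0$ and small $D(\theta_n^2)$.

## III. PHASE DIAGRAM

Fix a tolerance $\eta>0$ and a closed interval $I\subset(0,1)$ which contains no multiple of $1/4$. Define

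$$
L=\lfloor\log_2(1/\epsilon)\rfloor,\qquad S_L(\Omega)=\sum_{p=1}^L\cos\big(4\pi(2^p-1)\Omega\big).
\tag{3}
$$

**Theorem.** There is $d>0$ such that every $N>3/d^2$ admits a finite set $\mathcal E$ of rational frequencies, a constant $c_0>0$, and a compact set $\Gamma$ of configurations of group two, of measure at least $1-3e^{-Nd^2/2}$, with the following property.

For each compact $I'\subset I\setminus\mathcal E$ there are $\epsilon_0,C_*>0$, and for each $\Omega\in I'$ and $0<\epsilon\le\epsilon_0$ there are $K_0,w_*,c,C>0$, such that (a)–(c) hold whenever $0<K\le K_0$ and $0<w\le w_*/3$. In these statements the initial condition is uniformly distributed on

$$
U_w=\{w_0\le w,\ \theta_0^2\in\Gamma\},
$$

$T=c_0K^{-2}$, and $\tau$ is the first time at which $w_n>w_*$.

**(a)** Every orbit has at least two positive Lyapunov exponents. Up to time $T$, group two satisfies $D(\theta_n^2)\le\eta$, and the distances between its phases are bounded below independently of $K$.

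**(b)** With probability at least $1-Ce^{-c/K}$, for all $n$ with $1/K\le n\le\min(T,\tau)$,

$$
\left|\frac1n\ln\frac{w_n}{w_0}-\frac{K\epsilon}{2}S_L(\Omega)\right|\le C_*\frac{K\epsilon}{2}\ln L .
\tag{4}
$$

**(c)** If $g$ is replaced by the Möbius circle map $g_M(\theta)=\theta-\frac1\pi\arg\big(1+\frac K2e^{2\pi i\theta}\big)$, then (a) and (b) hold with $T=\infty$.

Since $w_n\le w(1+K)^n$, we have $\tau>1/K$. If $S_L<-2C_*\ln L$, Eq. (4) excludes $\tau\le T$ and gives

$$
w_n\le w_0\,e^{-K\epsilon|S_L|n/4},\qquad 1/K\le n\le T .
$$

We then call the chimera *attracting*. Group one contracts by a factor exponentially small in $1/K$, while group two remains desynchronised. For $g_M$, a set of initial conditions of positive Lebesgue measure converges to a permanent hyperchaotic chimera.

If $S_L>2C_*\ln L$, the width grows exponentially up to time $\min(T,\tau)$, and we call the chimera *repelling*.

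To find the phase diagram we use the theorem of Salem and Zygmund [17]. Suppose that the positive integers $n_p$ satisfy $n_{p+1}/n_p\ge q>1$, and that $\Omega$ is uniform on any set of positive measure. Then $\sqrt{2/L}\sum_{p\le L}\cos2\pi n_p\Omega$ converges in distribution to a standard normal variable. We take $n_p=2(2^p-1)$ and obtain the following.

1. **Half of the frequencies are stable.** As $\epsilon\to0$, the fractions of $I$ on which the chimera is attracting and repelling both tend to $1/2$. To see this, remove an arbitrarily small neighbourhood of $\mathcal E$ and use $\ln L=o(\sqrt L)$.

2. **There are infinitely many windows.** For almost every $\Omega\in I$, the chimera is attracting on infinitely many of the intervals $2^{-L-1}<\epsilon\le2^{-L}$, and repelling on infinitely many others. Indeed, if $S_L>-\sqrt L$ held for all $L\ge L_0$ on a set of positive measure, the normal limit would fail on that set. The same applies to $S_L<\sqrt L$.

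3. **Both behaviours occur on dense sets.** The Appendix shows that $\mathcal E$ contains only frequencies for which some $2N(2^p-1)\Omega$ is an integer. Let $j$ be coprime to $6$, and suppose that $2^{q-1}$ does not divide $N$. Then the following two frequencies lie outside $\mathcal E$:

$$
\Omega=\frac{j}{2^q}:\ \ S_L=L\cos4\pi\Omega+O(1),\qquad
\Omega=\frac{j}{3\cdot2^q}:\ \ S_L=-\frac L2\cos4\pi\Omega+O(1).
$$

These expressions follow because $2^p\Omega \bmod 1$ is eventually zero in the first case, and eventually alternates between $1/3$ and $2/3$ in the second. Thus every subinterval of $I$ contains frequencies which attract for all small $\epsilon$, and others which repel for all small $\epsilon$.

For example, when $N$ is large and not divisible by $128$, the frequency $71/256\approx0.2773$ attracts and $415/1536\approx0.2702$ repels.

## IV. CHIMERA STATES AT LOW NONLINEARITY

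### A. Hyperchaos

The Jacobian is $B$ times a diagonal matrix whose entries lie within $K$ of one. Split a tangent vector as $v_E+v_\perp$, and suppose that $|v_\perp|\le|v_E|$. After one step,

$$
|v_E'|\ge2\epsilon_1(1-\sqrt2K)|v_E|,\qquad |v_\perp'|\le(1+\sqrt2K)|v_E| .
$$

For $\epsilon,K\le0.01$, which we assume from now on, this cone is invariant. Every vector in the plane $E$ therefore grows at least as fast as $[2\epsilon_1(1-\sqrt2K)]^n$. This gives two positive exponents on every orbit, whether or not the chimera is stable.

### B. The desynchronised group

Decrease $\eta$ so that $10\eta<\operatorname{dist}(4\Omega,\mathbb Z)$ on $I$, and put $\omega=2\Omega+\frac12$. We identify a phase with $z=e^{2\pi i\theta}$. By a Möbius map we mean a fractional linear automorphism of the unit disc.

**Lemma 1.** There are $d,c_1,C>0$, depending only on $I$ and $\eta$, with the following property. If $\epsilon$, $K$ and $D(\theta_0^2)$ are at most $d$, then for $n\le c_1K^{-2}$,

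$$
D(\theta_n^2)\le\eta,\qquad \theta_n^2=G_n(\zeta_n).
$$

Here $G_n$ is a Möbius map with $|G_n(0)|\le\frac12$, and each phase of $\zeta_n$ lies within $CK^2n$ of the corresponding phase of $\theta_0^2$.

*Proof.* Put $\kappa=K/2$ and $\mu(z)=(z+\kappa)/(1+\kappa z)$. On the circle $\mu$ is the map $g_M$, and $g_M=g+O(K^2)$. Define

$$
G_0=\mathrm{id},\qquad G_{n+1}=e^{2\pi ih_n^2}\,\mu\circ G_n,\qquad \beta_n=G_n(0),\qquad \zeta_n=G_n^{-1}(\theta_n^2).
$$

We show by induction that $|\beta_n|\le r$, for a small $r$ and $d=r^3$.

While this bound holds, $G_n^{-1}$ has Lipschitz constant at most $3$ on the circle. Hence $\zeta_n$ moves by $O(K^2)$ per step, and $D(\zeta_n)\le2d$ for $n\le c_1K^{-2}$.

The image of the uniform measure under $G_n$ has moments $\int z^k=\beta_n^k$ and density $1+O(r)$. On every arc it differs from the empirical measure of $\theta_n^2$ by at most $2d$. Thus $D(\theta_n^2)=O(r)$, which is at most $\eta$ for small $r$. The Fourier series of the fractional part now gives

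$$
h_n^2=\omega-\frac1\pi\operatorname{Im}\beta_n+O(|\beta_n|^2+d).
$$

Write $\chi=e^{2\pi i\omega}$, $\beta=\beta_n$ and $\beta'=\beta_{n+1}$. Since $\mu(\beta)=\beta+\kappa(1-\beta^2)+O(\kappa^2)$,

$$
\beta'=\chi(\beta-\beta^2+|\beta|^2)+O(r^3),\qquad
|\beta'|^2=|\beta|^2+2\kappa\operatorname{Re}\beta+O(\kappa r^3).
$$

The choice of $I$ keeps $\chi^2$ away from one. We can therefore set

$$
V(\beta)=|\beta|^2+2\kappa\operatorname{Re}(a_1\beta+a_2\beta^2),\qquad
a_1=\frac1{1-\chi},\qquad a_2=\frac{a_1\chi}{\chi^2-1}.
$$

The terms in $\beta$ and $\beta^2$ cancel in $V(\beta')-V(\beta)$. As $\operatorname{Re}(a_1\chi)=-\frac12$, what remains is

$$
V(\beta')-V(\beta)=\kappa\big[-|\beta|^2+O(r^3)\big].
\tag{5}
$$

For small $r$, $V$ decreases when $r/2\le|\beta|\le r$. When $|\beta|\le r/2$, we have $V(\beta')\le r^2/4+O(r^3)\le r^2/2$. Starting from $\beta_0=0$, it follows that $V(\beta_n)\le r^2/2$, and so $|\beta_n|\le r$. ∎

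We next choose the set $\Gamma$. Call a configuration $\xi$ *regular* if its phases are distinct and at most two indices $i$ satisfy $\xi_i-\xi_j\equiv1/N \pmod 1$ for some $j$. Regularity is an open condition.

For almost every $\xi$, all Möbius images of $\xi$ are regular. Indeed, Möbius maps preserve distinctness. Three relations $\xi_i-\xi_j\equiv1/N$ with different $i$ are independent, since a closed loop of $p\le3$ of them would give $p/N\equiv0$. They therefore define a rotation-invariant set of codimension three. Apart from rotations, Möbius maps have only two parameters, so the images of this set have measure zero.

The empirical distribution function of $N$ independent uniform points deviates from the identity by more than $t$ with probability at most $2e^{-2Nt^2}$ [18]. Hence $D\le d$ outside a set of measure $2e^{-Nd^2/2}$. We can thus choose a compact $\Gamma$, of the measure stated in the theorem, on which $D\le d$ and all Möbius images are regular.

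The set $\{G(\xi):\xi\in\Gamma,\ |G(0)|\le\frac12\}$ is compact, so it has a closed neighbourhood consisting of regular configurations. Let $\Xi$ be the part of this neighbourhood on which $D\le\eta$. By Lemma 1 there is $c_0>0$ such that

$$
\theta_n^2\in\Xi\qquad\text{for all } n\le T=c_0K^{-2}.
\tag{6}
$$

This proves part (a).

### C. The shift map limit

At $K=0$, the phase differences within each group are conserved. We call them the *shape*. Let group one be synchronised at $x\in[0,1)$, and let group two be at $\xi+y$, with $\xi\in\Xi$. If $M(y)$ is the mean of the fractional parts of $\xi_j+y$, the lattice reduces to the torus map

$$
F_\xi(x,y)=\big(2x+2\Omega,\ y+2\Omega+M(y)\big)+\epsilon\,(u,-u),\qquad u=M(y)-x .
\tag{7}
$$

This map is affine on $N$ rectangles, with linear part $A$. Let $P$ be its transfer operator on densities.

A *chain of shape* $\xi$ is a sequence in the closed cube $[0,1]^{2N}$ which obeys Eq. (2) with $K=0$, and whose points equal $(x\mathbf 1,\xi+y\mathbf 1)$ modulo one for some $x,y$. Orbits of $F_\xi$ are chains, but a chain may read a phase at the discontinuity as either $0$ or $1$. The advantage is that a limit of chains with a fixed word is again a chain.

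The points of the cube with shape $\xi$ fill a bounded number of closed rectangles parallel to $E$, some of them degenerate. We call these *cells*. Let $Q$ be a compact convex subset of a cell, with area $|Q|$ in the coordinates $(x,y)$. For a word $\mathbf k$ of length $n$, let $Q_{\mathbf k}$ be the set of end points of the chains which start in $Q$ and have that word.

Each nonempty $Q_{\mathbf k}$ is again a compact convex subset of a cell, and we call it a *descendant* of $Q$. Chains are unique outside a set of zero area, so

$$
\sum_{\mathbf k}|Q_{\mathbf k}|=\Delta^n|Q|,\qquad P^n1_Q=\Delta^{-n}\sum_{\mathbf k}1_{Q_{\mathbf k}} .
\tag{8}
$$

Let $l_x,l_y$ be the lengths of the projections of $Q$ on the axes, and put $s(Q)=\delta+l_x+l_y$. The following estimate is proved in the Appendix.

**Lemma 2.** There is a finite set $\mathcal E$ such that, for each compact $I'\subset I\setminus\mathcal E$, there are $\epsilon_0,\delta,C>0$ and $\vartheta<1$ for which

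$$
\Delta^{-n}\sum_{\mathbf k}s(Q_{\mathbf k})\le C\big[\vartheta^ns(Q)+|Q|\big]
\tag{9}
$$

for all $n$, $Q$, $\xi\in\Xi$, $\Omega\in I'$ and $\epsilon\le\epsilon_0$. The sum runs over the descendants.

For the rest of this section, constants are independent of $\xi$, $\Omega$ and $\epsilon$. Since $s\ge\delta$, there are at most $C\Delta^n$ words of length $n$ for each shape, and $P^n1\le C$.

Write $\operatorname{Var}$ for the total variation of the gradient on the torus. Since $\|1_Q\|_\infty+\operatorname{Var}1_Q\le Cs(Q)$, every invariant probability density $\rho$ satisfies

$$
\|\rho\|_\infty+\operatorname{Var}\rho\le C .
\tag{10}
$$

To see this, approximate $\rho$ in $L^1$ by positive combinations $\rho_j$ of indicator functions of rectangles. Then $\|\rho-P^n\rho_j\|_1\le\|\rho-\rho_j\|_1$ for every $n$. By Eqs. (8) and (9), $P^n\rho_j$ obeys Eq. (10) for large $n$. Both terms in Eq. (10) are lower semicontinuous in $L^1$.

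### D. The transverse exponent

A narrow cluster at $x$ is stretched by the factor $1-K\cos2\pi x$. We therefore need the mean of $\cos2\pi x$.

**Lemma 3.** Every invariant probability density $\rho$ of $F_\xi$ satisfies

$$
\int\rho\,\cos2\pi x\;dx\,dy=-\frac\epsilon2\big[S_L(\Omega)+O(\ln L)\big].
\tag{11}
$$

*Proof.* We first compare $\rho$ with its marginal $\bar\rho(y)=\int\rho\,dx$. Let $P_0$ be the transfer operator at $\epsilon=0$.

On each of its $N$ rectangles, $F_\xi$ is an affine map within $O(\epsilon)$ of the identity, followed by the branch of the $\epsilon=0$ map. Such a displacement changes a function of bounded variation by $O(\epsilon)$ in $L^1$. Equation (10) thus gives $\|\rho-P_0\rho\|_1\le C\epsilon$, and hence $\|\rho-P_0^L\rho\|_1\le C\epsilon L$.

The operator $P_0$ is a product whose first factor belongs to a doubling map. Consequently $P_0^L\bar\rho$ depends only on $y$, and

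$$
\|P_0^L(\rho-\bar\rho)\|_1\le2^{-L}\operatorname{Var}\rho\le C\epsilon .
$$

So $\rho$ is within $C\epsilon L$ of a function of $y$ alone, which implies

$$
\|\rho-\bar\rho\|_1\le C\epsilon L .
\tag{12}
$$

Now let $\hat\rho_k=\int e^{2\pi ikx}\rho$. By Eq. (10), $|\hat\rho_k|\le C/k$. Invariance gives the exact recursion

$$
\hat\rho_k=e^{4\pi ik\Omega}\,(\hat\rho_{2k}+r_k),\qquad
r_k=\int e^{4\pi ikx}\big(e^{2\pi ik\epsilon u}-1\big)\rho .
\tag{13}
$$

We estimate $r_k$ in two ways for $1\le k\le1/\epsilon$.

First, the function $(e^{2\pi ik\epsilon u}-1)\rho$ has variation $O(k\epsilon)$ in the $x$ direction. Integration by parts gives $|r_k|\le C\epsilon$.

Second, by Eq. (12), replacing $\rho$ with $\bar\rho$ changes $r_k$ by $O(k\epsilon^2L)$. The integral over $x$ is then elementary:

$$
\int_0^1e^{4\pi ikx}\big(e^{2\pi ik\epsilon(M-x)}-1\big)dx
=e^{2\pi ik\epsilon M}\,\frac{e^{-2\pi ik\epsilon}-1}{2\pi ik(2-\epsilon)}
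=-\frac\epsilon2+O(k\epsilon^2).
$$

Together these estimates give

$$
r_k=-\frac\epsilon2+O\big(\epsilon\min(1,k\epsilon L)\big).
$$

We iterate Eq. (13) through $k=1,2,\dots,2^{L-1}$. Since $\hat\rho_{2^L}=O(\epsilon)$ and $\sum_{j<L}\min(1,2^j\epsilon L)=O(\ln L)$,

$$
\hat\rho_1=-\frac\epsilon2\sum_{p=1}^Le^{4\pi i(2^p-1)\Omega}+O(\epsilon\ln L).
$$

The real part is Eq. (11). ∎

The points $2(2^p-1)\Omega$ in this sum form the orbit of the discontinuity $x=0$ under $x\mapsto2x+2\Omega$. The configuration of group two enters only the error term.

## V. BASIN STABILITY

We now fix $\Omega$ and $\epsilon$, and allow constants to depend on them. Let $\phi=\cos2\pi\theta^1(1)$. Let $J=[J_-,J_+]$ be the interval, centred at $-\epsilon S_L/2$ and of length $O(\epsilon\ln L)$, which by Lemma 3 contains all the averages (11).

### A. Atypical words are rare

Consider the set of points whose $n$-step average of $\phi$ under $F_\xi$ lies at distance at least $\epsilon$ from $J$. Its area tends to zero as $n\to\infty$, uniformly in $\xi\in\Xi$.

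Suppose not. Then there are $\xi_j\to\xi$, $n_j\to\infty$ and sets $X_j$, with areas bounded below, on which the average is at least $J_++\epsilon$. The case of $J_--\epsilon$ is identical. The probability densities

$$
\rho_j=\frac1{n_j|X_j|}\sum_{t<n_j}P_{\xi_j}^t1_{X_j}
$$

are uniformly bounded, so a subsequence has a weak-$*$ limit $\rho$. For continuous $f$, we have $\int(f\circ F_{\xi_j}-f)\rho_j\to0$ and $f\circ F_{\xi_j}\to f\circ F_\xi$ in $L^1$. Hence $\rho$ is invariant under $F_\xi$. But $\int\phi\rho\ge J_++\epsilon$, which contradicts Lemma 3.

Call a word of length $m$ *bad* for $\xi$ if some chain with this word and shape has an average of $\phi$ at distance at least $2\epsilon$ from $J$. We claim that, uniformly in $\xi$,

$$
\#\{\text{bad words of length }m\}=o(\Delta^m).
\tag{14}
$$

Write $m=m_1+m_2$ with $m_2=\lfloor\sqrt m\rfloor$. Take two chains which start in the same cell and share a word of length $m_1$. Their difference lies in $E$, is multiplied by $A$ at each step, and is bounded at time $m_1$. At time $t$ it is therefore $O((2\epsilon_1)^{t-m_1})$, so their sums of $\phi$ differ by $O(1)$.

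For large $m$, every chain which shares its cell and its first $m_1$ symbols with a bad chain consequently has an $m_1$-step average at distance at least $\epsilon$ from $J$. By the area estimate above, the corresponding descendants at time $m_1$ have total area $o(\Delta^{m_1})$. By Eq. (9), their values of $s$ sum to $O(\Delta^{m_1})$. Applying Eq. (9) to them for $m_2$ further steps leaves at most $C\Delta^m[\vartheta^{m_2}+o(1)]$ words. This proves Eq. (14).

Let $\psi$ be either $\phi-J_+-4\epsilon$ or $J_--4\epsilon-\phi$. Let $\Psi_\xi(\mathbf k)$ be the largest average of $\psi$ over chains of shape $\xi$ and word $\mathbf k$. It is bounded, and is at most $-2\epsilon$ unless $\mathbf k$ is bad. Therefore, for all $\xi\in\Xi$,

$$
\sum_{\mathbf k}e^{v[\Psi_\xi(\mathbf k)+\epsilon]}
\le\Delta^m\big[Ce^{-v\epsilon}+o(1)e^{Cv}\big]\le\tfrac12\Delta^m ,
\tag{15}
$$

provided that we choose first $v$ and then $m$ large. We fix these values.

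### B. Passage to nonzero $K$

Measure the distance between two shapes by the largest difference, modulo one, of their entries. Each $\xi\in\Xi$ has a radius $e_\xi>0$ with the following property. If $K\le e_\xi$ and an orbit of Eq. (1) starts within $e_\xi$ of the shape (synchronised, $\xi$), then its first $m$ steps have the word of a chain of shape $\xi$, and its average of $\psi$ is at most $\Psi_\xi(\mathbf k)+\epsilon$.

Otherwise there would be a sequence of counterexamples, with a common word, which converges to such a chain. Note that this argument includes orbits on which group one straddles the discontinuity.

Cover $\Xi$ by finitely many balls of radii $e_{\xi_p}/3$, with centres $\xi_1,\dots,\xi_q$, and let $e_*$ be the smallest of these radii. Take $w_*,K_0\le\min(e_*,\epsilon)$.

Consider an orbit with $\tau\ge n$, where $n\le T$. By Eq. (6), at each time before $n$ its shape lies within $2e_{\xi_p}/3$ of some centre $\xi_p$. The shape moves by at most $K$ per step, so this centre remains usable for $e_*/K$ further steps.

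Divide time into blocks of length $m$, and assign one centre to each run of $\lfloor e_*/(Km)\rfloor$ blocks. For small $K$ there are at most $q^{1+CKn}$ assignments. Multiplying Eq. (15) over the blocks gives

$$
\sum_{\text{words of length }n}\ \sup\ \exp\Big[\frac vm\sum_{t<n}\psi(\theta_t)\Big]
\le Ce^{CKn}\,2^{-n/m}\,\Delta^n ,
\tag{16}
$$

where the supremum is over such orbits with the given word. An incomplete last block only changes $C$.

It remains to bound the probability of one word. On the set of points with a given word, the $n$th iterate is injective by Eq. (2), and its Jacobian is at least $\Delta^n(1-K)^{2Nn}$. The image of $U_w$ has width at most $w(1+K)^n$, so its volume is at most $N[w(1+K)^n]^{N-1}$. The volume of $U_w$ is $Nw^{N-1}|\Gamma|$. Each word therefore has probability at most $Ce^{CKn}\Delta^{-n}$, uniformly in $w$.

Combining this with Eq. (16), Markov's inequality gives, for small $K$,

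$$
\operatorname{Prob}\Big(\tau\ge n,\ \sum_{t<n}\psi(\theta_t)\ge0\Big)\le Ce^{CKn}2^{-n/m}\le Ce^{-cn}.
\tag{17}
$$

We sum over $n\ge1/K$ and over both choices of $\psi$. Outside a set of probability $Ce^{-c/K}$, the average of $\phi$ then lies within $4\epsilon$ of $J$ for all $1/K\le n\le\min(T,\tau)$.

Finally, for $t<\tau$ the mean value theorem gives

$$
\ln(w_{t+1}/w_t)=-K\big[\phi(\theta_t)+O(w_*+K)\big],
$$

with an absolute constant. Since $w_*,K\le\epsilon$, summation gives Eq. (4), with $C_*$ independent of $\Omega$ and $\epsilon$. This proves part (b).

For the map $g_M$, the configuration $\zeta_n$ of Lemma 1 is constant, so Eq. (6) holds for all times. All other steps use only $g(0)=0$ and $g'=1-K\cos2\pi\theta+O(K^2)$. These hold for $g_M$, and only the constants change. This proves part (c). ∎

## VI. CONCLUSION

We have obtained a stability criterion for the hyperchaotic chimera of the sine circle map lattice at finite size. The synchronised group contracts or expands at a rate set by the lacunary sum (3), and this rate describes all but an exponentially small fraction of nearby initial conditions. The resulting phase diagram has infinitely many windows at almost every frequency. The two positive Lyapunov exponents are present in attracting and repelling windows alike.

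The theorem is asymptotic. It takes $N$ large, then $\epsilon$ small, and then $K$ small, and we have not made the thresholds explicit. It concerns initial conditions in which group one is already narrow, and for the sine map it makes no claim about the chimera after time $T$. It also leaves the sign undecided at frequencies where $S_L$ stays bounded. The value $\Omega=0.27$ is one of these, although frequencies of both definite kinds accumulate on it.

The leading term can still be compared, outside the proved range, with the observations of Ref. [4]. At $\Omega=0.27$, $\epsilon_1=0.93$ and $K=10^{-5}$, we have $L=3$ and $S_3\approx-1.5$. This corresponds to a contraction time of about $2\times10^6$ steps, close to the transient of about $3\times10^6$ steps reported there. It suggests that the defects seen in the synchronised group are maps which have not yet been absorbed. Whether the windows persist when $N\to\infty$ at fixed $\epsilon$ remains open.

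## APPENDIX: PROOF OF LEMMA 2

### 1. The number of branches at a point

Since $2\cdot15^{1/4}<3.94$ and $\Delta\ge3.96$, we can fix a multiple $\ell$ of four such that

$$
24\,\mathcal M\,2^\ell\le\Delta^\ell,\qquad \mathcal M=2^N15^{\ell/4}.
\tag{A1}
$$

Let $\mathcal E$ be the set of $\Omega\in I$ for which $2N(2^p-1)\Omega$ is an integer for some $1\le p\le\ell$.

We first show that at $\epsilon=0$ at most $\mathcal M$ words of length $\ell$ start from any one point. The groups are then uncoupled, and can be counted separately.

*Group one.* A chain branches only when the common phase is zero, and then in at most $2^N$ ways. If $j$ of the phases are read as $1$, the common phase $p$ steps later is

$$
2^{p-1}j/N+2(2^p-1)\Omega \pmod 1,
$$

up to and including its next return to zero. For $\Omega\notin\mathcal E$ there is no return within $\ell$ steps. Group one therefore contributes at most $2^N$ words.

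*Group two.* The possible values of $y$ form a tree. Call a node a *hit* if $\xi_i+y\equiv0$ for some $i$. The phases are distinct, so a hit has two children, which differ by $1/N$. Every other node has one child. Since $D(\xi)\le\eta$, each step increases $y$ by $\omega$, up to an error $\eta$.

Suppose that a node $y_0$ has sixteen paths of length four below it. Then all nodes at depths $0,1,2,3$ are hits. At each depth $t=1,2,3$, two siblings supply indices with $\xi_{i_t}-\xi_{j_t}\equiv1/N$, and $\xi_{i_t}$ lies within $t\eta$ of $-y_0-t\omega$.

The distances of $\omega$ and $2\omega$ from the integers exceed $5\eta$ and $10\eta$ respectively. Hence $i_1,i_2,i_3$ are distinct, which contradicts regularity. There are thus at most fifteen paths of length four below any node, and group two contributes at most $15^{\ell/4}$ words.

It follows that there are $\delta,\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$, $\Omega\in I'$ and $\xi\in\Xi$, any $Q$ contained in a square of side $\delta$ has at most $\mathcal M$ descendants after $\ell$ steps. If not, take counterexamples with $\delta,\epsilon\to0$. Along a subsequence, the same $\mathcal M+1$ words occur, and the parameters and chains converge. This gives $\mathcal M+1$ words from a single point at $\epsilon=0$, which is impossible.

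### 2. The inequality

Cut a general $Q$ with a grid of mesh $\delta$. Every grid square which meets $Q$ lies in $Q+[-\delta,\delta]^2$, whose area is $|Q|+2\delta(l_x+l_y)+4\delta^2$. The number of parts is therefore at most

$$
|Q|/\delta^2+4s(Q)/\delta .
$$

Each part has at most $\mathcal M$ descendants after $\ell$ steps. Each of these has $s\le3\cdot2^\ell\delta$, because $A$ has nonnegative entries and row sums two. The quantity $s$ is subadditive under unions, so Eq. (A1) gives

$$
\Delta^{-\ell}\sum_{\mathbf k}s(Q_{\mathbf k})
\le3\mathcal M\Big(\frac2\Delta\Big)^{\ell}\Big[4s(Q)+\frac{|Q|}{\delta}\Big]
\le\frac12s(Q)+\frac{|Q|}{8\delta}.
$$

Iterating this with Eq. (8), we obtain for $n=j\ell$

$$
\Delta^{-n}\sum_{\mathbf k}s(Q_{\mathbf k})\le2^{-j}s(Q)+\frac{|Q|}{4\delta}.
$$

A single step produces boundedly many descendants and at most doubles $s$. The remaining fewer than $\ell$ steps therefore cost only a constant. This proves Eq. (9) with $\vartheta=2^{-1/\ell}$. ∎

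## REFERENCES

1. Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002).
2. D. M. Abrams, R. Mirollo, S. H. Strogatz and D. A. Wiley, Phys. Rev. Lett. **101**, 084103 (2008).
3. C. R. Nayak and N. Gupte, arXiv:1011.5492.
4. J. Singha and N. Gupte, arXiv:1907.04215; Phys. Lett. A **384** (2020).
5. J. Singha and N. Gupte, arXiv:1810.03911.
6. C. Bick and P. Ashwin, Nonlinearity **29**, 1468 (2016).
7. F. M. Sélley and M. Tanzi, arXiv:2110.05618.
8. T. Caby and P. Guiraud, arXiv:2306.02188.
9. G. Keller, Monatsh. Math. **94**, 313 (1982).
10. V. Baladi, Commun. Math. Phys. **275**, 839 (2007).
11. G. Keller, P. J. Howard and R. Klages, Nonlinearity **21**, 1719 (2008).
12. A. de Lima and D. Smania, arXiv:1503.01423.
13. S. Watanabe and S. H. Strogatz, Physica D **74**, 197 (1994); S. A. Marvel, R. E. Mirollo and S. H. Strogatz, Chaos **19**, 043104 (2009).
14. C. C. Gong, R. Toenjes and A. Pikovsky, arXiv:2001.07593.
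15. A. Lasota and J. A. Yorke, Trans. Am. Math. Soc. **186**, 481 (1973); B. Saussol, Israel J. Math. **116**, 223 (2000).
16. L.-S. Young, Trans. Am. Math. Soc. **318**, 525 (1990).
17. R. Salem and A. Zygmund, Proc. Natl. Acad. Sci. USA **33**, 333 (1947).
18. P. Massart, Ann. Probab. **18**, 1269 (1990).
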